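\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\title{Calabi--Yau threefolds in cubic fivefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G.~and M.~Kapustka proved that a Calabi--Yau threefold in $\PP^6$ lying on a quadric has degree at most $14$. We pass from quadrics to cubics. We prove that a Calabi--Yau threefold lying on a factorial cubic fivefold, whose singularities need not be isolated, has degree at most $21$, and at most $20$ if it meets the singular locus. For threefolds of Picard number one the same holds for every cubic.
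\end{abstract}

\maketitle

\section{Introduction}

By a \emph{Calabi--Yau threefold} we mean a smooth complex projective threefold $X$ with $K_X=0$ and $H^1(\oo_X)=0$. Those lying in $\PP^5$ are complete intersections, and Okonek asked for a classification of those lying in $\PP^6$. Tonoli \cite{To} constructed nondegenerate examples of each degree $12\le d\le 17$. The main theorem of G.~and M.~Kapustka \cite[Thm.~1.2]{KK} states that if a nondegenerate Calabi--Yau threefold $X\subset\PP^6$ lies on a quadric, then the quadric has corank at most $2$ and $12\le d\le 14$. Their classification in degree at most $14$ rests on this theorem. Without any assumption on the equations of $X$ they obtained $d\le 41$, and Kanazawa \cite{Ka} has recently lowered this to $d\le 34$.

After quadrics one is led to the following.

\begin{prob}\label{problem}
Bound the degree of the Calabi--Yau threefolds in $\PP^6$ that lie on a cubic.
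\end{prob}

By Riemann--Roch, this class contains all Calabi--Yau threefolds in $\PP^6$ of degree at most $15$. If the cubic has finitely many singular points on $X$, then they are counted by a Chern number equal to $(d-12)(21-d)$, and so $d\le 21$. In high degree, however, there may be only one cubic through $X$. It may be singular along curves or surfaces of $X$, and then this Chern number has no evident sign.

We call a cubic $W\subset\PP^6$ \emph{factorial} if it is normal and its divisor class group is generated by the hyperplane class. This is the analogue of the condition that a quadric has corank at most $2$. It holds whenever $\dim\Sing W\le 1$. More generally, it holds unless $W$ contains a $\PP^4$ or is given by the determinant of a $3\times 3$ matrix of linear forms (Lemma \ref{class group}). Our main result is the following.

\begin{thm}\label{main}
Let $X\subset\PP^6$ be a nondegenerate Calabi--Yau threefold of degree $d$ contained in a cubic hypersurface $W$. Assume that $W$ is factorial or that $X$ has Picard number one. Then $12\le d\le 21$, and if $d=21$ then $X\cap\Sing W=\emptyset$.
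\end{thm}

We also obtain a counterpart of the bound on the corank. It needs neither assumption.

\begin{thm}\label{no P3}
Let $X\subset\PP^6$ be a Calabi--Yau threefold of degree $d\ge 15$. Then no cubic containing $X$ is singular along a $\PP^3$. In particular, every such cubic is normal.
\end{thm}

Theorem \ref{main} falls short of a complete answer to Problem \ref{problem} in two ways. It does not cover threefolds of higher Picard number on non-factorial cubics, and we do not know whether the degree $21$ is attained.

Section \ref{sec prelim} collects the numerical invariants of $X$ and describes the divisors on a cubic fivefold. In Section \ref{sec sing} we prove Theorem \ref{no P3} and study the surfaces of $X$ along which a factorial cubic can be singular. Section \ref{sec hodge} contains the main step. We blow up the cubic so that all its divisors remain under control, and apply the Hodge--Riemann relations to the intersection cohomology of the resulting singular fivefold. In Section \ref{sec degrees} we deduce Theorem \ref{main}.

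Several ideas are taken from earlier work. Ellingsrud and Peskine \cite{EP} bounded degrees using the section of the twisted conormal bundle that is defined by a hypersurface; see also \cite{EF} for subvarieties of codimension two in $\PP^6$. For a surface in a smooth cubic fourfold, our inequality reduces to the nonnegativity of the discriminant considered by Hassett \cite{Has}. The use of Zak's theorem on tangencies to restrict the singular locus follows \cite{KK}.

\section{Preliminaries}\label{sec prelim}

Let $X\subset\PP^6$ be a nondegenerate Calabi--Yau threefold of degree $d$, with normal bundle $N$. We write $H$ for the hyperplane class and for all its pull-backs. The threefold $X$ is linearly normal and $d\ge 12$ \cite[Prop.~2.1, Cor.~5.1]{KK}. Riemann--Roch and the self-intersection formula give (see \cite{To,KK})
\begin{equation}\label{chern X}
c_2(X)H=84-2d,\qquad c_3(X)=(d-21)(28-d),
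\end{equation}
\begin{equation}\label{chern N}
c_1(N)=7H,\qquad c_2(N)H=23d-84,\qquad c_3(N)=d^2.
\end{equation}

\emph{From now on we assume that $d\ge 15$ and that $X$ lies on a cubic $W=\{f=0\}$.} By \cite[Thm.~1.2]{KK}, no quadric contains $X$. Hence $W$ is integral and $X\not\subset\Sing W$. The differential of $f$ is a nonzero section $\sigma\in H^0(N^*(3))$, whose zero scheme is cut out on $X$ by the partial derivatives of $f$. We denote by $D$ the divisorial part of this scheme and put
\[
\delta=DH^2,\qquad \Delta=D^2H.
\]
Choose local analytic coordinates $(u,z)=(u_1,u_2,u_3,z_1,z_2,z_3)$ in which $X=\{u=0\}$, and let $\tau(z)$ be an equation of $D$. Then
\begin{equation}\label{local form}
f=\tau(z)\sum_i u_ig_i(z)+\sum_{i,j}u_iu_jh_{ij}(u,z),
\end{equation}
where the common zeros of the $g_i$ have dimension at most $1$. In particular $f\in\mathcal I_D^2$, where $\mathcal I_D=(u,\tau)$ is the ideal of $D$ in $\PP^6$.

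For $p\in\PP^6$ let $Q_p=\sum p_i\partial_if$ be the polar quadric. It depends linearly on $p$ and vanishes on $\Sing W$. If $p\in\Sing W$, then $Q_p$ is the quadratic part of $f$ at $p$. It is zero exactly when $W$ is a cone with vertex $p$.

We start with a crude bound.

\begin{lemm}\label{crude}
We have $d^2-17d+84\le c_2(N(-1))\cdot(2H-D)$. The inequality is strict if the partial derivatives of $f$ map $X$ onto a variety of dimension at least $2$. In particular $d\le 33$.
\end{lemm}

\begin{proof}
By \eqref{chern N}, the globally generated bundle $N(-1)$ has $c_1=4H$, $c_2H=12d-84$ and $c_3=d^2-17d+84$. Let $\pi\colon X'\to X$ resolve the map given by the partial derivatives, and let $M$ be the pull-back of the hyperplane class under this map. Then $M$ is nef, $2H-M$ is effective and $\pi_*M=2H-D$. The section $\sigma$ gives a surjection $\pi^*N(-1)\to\oo(M)$ with kernel of rank $2$. Hence
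\[
c_3(N(-1))=c_2(N(-1))M-M^2(4H-M)\le c_2(N(-1))(2H-D)-2M^2H.
\]
This proves the first two assertions. Since $c_2(N(-1))D\ge0$, we get $d^2-41d+252\le0$, so $d\le33$.
\end{proof}

By a \emph{cubic scroll} we mean an irreducible nondegenerate fourfold of degree $3$ in $\PP^6$. Its ideal is generated by the maximal minors of a $2\times3$ matrix of linear forms \cite{EH}. So a cubic containing it is determinantal.

\begin{lemm}\label{class group}
Let $W\subset\PP^6$ be any cubic containing no $\PP^4$. Then $W$ is normal, and one of the following holds:
\begin{enumerate}
\item $W$ is factorial;
\item some quadric cuts out on $W$ a sum $\Gamma+\Gamma'$ of two cubic scrolls, and $\Cl(W)$ is generated by $H$ and $\Gamma$.
\end{enumerate}
\end{lemm}

\begin{proof}
The cubic $W$ and all its hyperplane sections are integral. An integral plane cubic has at most one singular point, so a divisorial component of the singular locus of an integral cubic hypersurface is linear. Thus $W$ is normal.

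Suppose that $W$ has no point of multiplicity $2$. Then it is smooth or a cone over a smooth cubic, and the latter has dimension at least $3$ because $W$ contains no $\PP^4$. Hence $\dim\Sing W\le1$, and $W$ is factorial by Grothendieck's theorems \cite[XI, Cor.~3.14 and XII, Cor.~3.7]{SGA}.

Otherwise we may write $f=x_0Q+C$, where $Q\neq0$ and $C$ do not involve $x_0$. Then $W\setminus\{Q=0\}\simeq\PP^5\setminus\{Q=0\}$. So $\Cl(W)$ is generated by $H$ and the components of the sextic divisor $W\cap\{Q=0\}$. A prime divisor of degree at most $3$ on $W$ is a hyperplane section or a cubic scroll. Hence the sextic divisor is prime, or a sum of two divisors of class $H$, or a sum of two cubic scrolls.
\end{proof}

\section{The singularities of cubics containing Calabi--Yau threefolds}\label{sec sing}

We use the following case of Zak's theorem on tangencies \cite{Z}: a fixed $\PP^3$ is the embedded tangent space of $X$ at only finitely many points.

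\begin{proof}[Proof of Theorem \ref{no P3}]
Suppose that $W$ is singular along $\Lambda=\{x_0=x_1=x_2=0\}$. Then $f=\sum x_iq_i$ with quadrics $q_i\in(x_0,x_1,x_2)$. Let $B=\{t=0\}$ be the divisorial part, possibly zero, of the subscheme $X\cap\Lambda$ of $X$, and put $A=H-B$. On $X$ we have $x_i=t\nu_i$ and $q_i=ts_i$, with $\nu_i\in H^0(\oo_X(A))$ and $s_i\in H^0(\oo_X(H+A))$. The ideal sheaf $\mathfrak b=(\nu_0,\nu_1,\nu_2)$ defines a scheme of dimension at most $1$, the sections $s_i$ lie in $\mathfrak b$, and $\sum\nu_is_i=0$. Consider the Koszul complex of $\nu$,
\begin{equation}\label{koszul}
0\to\oo_X(B)\to\oo_X(H)^{3}\to\oo_X(H+A)^{3}\to\oo_X(H+2A).
\end{equation}
It is exact at the first two terms. Let $\mathcal H$ be its homology sheaf at the third.

\begin{Claim}
The section $s=(s_0,s_1,s_2)$ has class zero in $\mathcal H$.
\end{Claim}

Near a zero of $\mathfrak b$ we have $\mathcal H\simeq\mathcal{H}om(\oo/\mathfrak b,\oo/(a,b))$ for a regular sequence $a,b\in\mathfrak b$ \cite[Thm.~1.6.16]{BH}. So $\mathcal H$ has no nonzero section with finite support, and it is enough to work at the generic point of a curve on which $\mathfrak b$ vanishes. By Zak's theorem, some $x_i$ has order one at a general point of this curve, and hence so does $\nu_i$. In the two-dimensional regular local ring of the curve, $\mathfrak b$ is therefore generated by a regular sequence $a,b$. After a change of basis $\nu=(a,b,0)$. Then $(s_0,s_1)$ is a multiple of $(b,-a)$ and $s_2\in(a,b)$, so $s$ is a Koszul boundary. This proves the claim.

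The scheme $B$ is empty or a hypersurface in $\Lambda$, so $H^1(\oo_B)=0$. As $H^2(\oo_X)=0$, we obtain $H^1(\oo_X(B))=H^2(\oo_X(-B))^*=0$. By \eqref{koszul} and the claim, $s$ is the vector product $\nu\times w$ for some $w\in H^0(\oo_X(H))^3$. By linear normality $w$ is a triple of linear forms, and $q=x\times w$ on $X$. Since $X$ lies on no quadric, this identity holds on $\PP^6$. Hence $f=x\cdot(x\times w)=0$, a contradiction.

Finally, an integral cubic fivefold that is not normal is singular along a $\PP^4$.
\end{proof}

A factorial cubic can still be singular along a surface. The next proposition shows that along the surfaces contained in $X$ its singularities are mild.

\begin{prop}\label{mild}
Assume that $W$ is factorial. Then:
\begin{enumerate}
\item $\dim\Sing W\le2$;
\item if $D_0$ is a component of $D$, then $\rk Q_p\ge3$ for general $p\in D_0$, and $Q_p=0$ for at most one $p\in D_0$;
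\item $\delta\le10$.
\end{enumerate}
\end{prop}

\begin{proof}
Every fourfold in $W$ has degree divisible by $3$. In particular $W$ contains no $\PP^4$.

(1) Let $\Sigma\subset\Sing W$ be an irreducible threefold. It is not linear by Theorem \ref{no P3}. A normal cubic surface has at most four singular points, so $\deg\Sigma\le4$. The secant lines of $\Sigma$ lie in $W$. Hence the cone over $\Sigma$ with vertex a general point of $\Sigma$ is a fourfold of degree at most $3$ in $W$. It must be a hyperplane section. This integral cubic fourfold is singular along $\Sigma$, so $\Sigma$ is linear, a contradiction.

(2) \emph{Suppose first that $D_0$ is not a plane.} If $Q_p=0$ for two points $p$, then $W$ is a cone whose vertex contains a line. By (1), $D_0$ is a component of $\Sing W$. So it is also a cone with this line in its vertex, that is, a plane. This proves the second assertion.

Assume that $\rk Q_p\le2$ for all $p\in D_0$. Each such $Q_p$ is a product of linear forms and vanishes on $D_0$, so it vanishes on the span $\Lambda$ of $D_0$. By linearity $Q_p|_\Lambda=0$ for all $p\in\Lambda$. Since $Q_p(p)=3f(p)$, we get $\Lambda\subset W$. Thus $\Lambda$ is a $\PP^3$, say $\{x_0=x_1=x_2=0\}$ with coordinates $y$, and
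\[
f=\sum x_ih_i(y)+\sum x_ix_jm_{ij}(y)+c(x),\qquad m_{ij}=m_{ji}.
\]
The quadrics $h_i$ vanish on $D_0$, and by Theorem \ref{no P3} they are not all zero. So $D_0$ is a quadric, and we may assume that $D_0=\{h_0=0\}$ and $h_1=h_2=0$. At a smooth point $p$ of $D_0$ we find $\rk Q_p=2+\rk(m_{ij}(p))_{1\le i,j\le2}$. Hence the linear forms $m_{11},m_{12},m_{22}$ vanish on $D_0$, and so they are zero. Then $W\cap\{x_0=0\}$ is given by $c(0,x_1,x_2)=0$ and contains a $\PP^4$, a contradiction.

\emph{Suppose now that $D_0$ is the plane $\Pi=\{x_0=\dots=x_3=0\}$}, with coordinates $y_0,y_1,y_2$. Then $f=\sum y_iq_i(x)+c(x)$, and the forms $Q_p$ with $p\in\Pi$ are the linear combinations of the $q_i$. The $q_i$ are not all zero, since a cone over a cubic surface contains a $\PP^4$. Let $t$ be the equation of $\Pi$ in $X$ and write $x_i=t\nu_i$. The sections $\nu_i$ of $\oo_X(H-\Pi)$ have no common zeros, and they satisfy
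\begin{equation}\label{plane relation}
\sum y_iq_i(\nu)+t\,c(\nu)=0 .
\end{equation}
By adjunction $\oo_X(H-\Pi)|_\Pi=\oo_{\PP^2}(4)$. So $\nu\colon\Pi\to\PP^3$ is a finite morphism given by quartics.

\begin{Claim}
The quadrics $q_i$ have no common factor.
\end{Claim}

Otherwise $q_i=gm_i$ with $g$ irreducible of degree $a\in\{1,2\}$, and $g\nmid c$ because $f$ is irreducible. The cone with vertex $\Pi$ over the curve $R=\{g=c=0\}\subset\PP^3$ lies in $W$. So every component of $R$ has degree divisible by $3$. Put $m=\sum y_im_i(\nu)$. Then \eqref{plane relation} reads $g(\nu)m=-t\,c(\nu)$, and there are two possibilities.
\begin{itemize}
\item We have $g(\nu)=tr$, so that $rm=-c(\nu)$. Then $\nu(\Pi)=\{g=0\}$, and so $c(\nu)|_\Pi\ne0$. Thus $m|_\Pi$ is a nonzero form of degree $9-4a$, and $\nu$ maps its divisor into $R$.
\item We have $g(\nu)|_\Pi\ne0$. Then $m=tr$ and $g(\nu)r=-c(\nu)$. Thus $\nu$ maps the divisor of $g(\nu)|_\Pi$, which has degree $4a$, into $R$.
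\end{itemize}
Pushing forward, we get a cycle supported on $R$ of degree $4(9-4a)$ or $16a$. These numbers are prime to $3$, and this contradiction proves the claim.

In particular the $q_i$ span at least a pencil, which gives the second assertion. If all the $Q_p$ have rank at most $2$, then by Bertini's theorem their system is composed with a pencil of planes. So we may assume that $q_i\in\mathbb C[x_0,x_1]$. The polynomial $\sum y_iq_i(x_0,x_1)$ is linear in $y$ with coprime coefficients, hence irreducible. By Gauss's lemma it has no nontrivial zero $(x_0,x_1)$ over $\mathbb C(y)$. Restricting \eqref{plane relation} to $\Pi$, we get $\nu_0=\nu_1=0$ on $\Pi$. This contradicts the finiteness of $\nu$.

(3) We may assume that $D\ne0$. Let $L$ be a general $\PP^4$. The cubic threefold $T=W\cap L$ has isolated singularities by (1). The scheme $Z=D\cap L$ has length $\delta$ and lies on the smooth curve $X\cap L$. By (2), its points have multiplicity $2$ on $T$. A cone with isolated singularities is singular only at its vertex, so $T$ is not a cone.

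The Gauss map of $T$ is generically finite. Indeed, otherwise its general fibre is a linear space of positive dimension on which the partial derivatives are proportional. Each such fibre meets the finite set $\Sing T$, so all of them pass through one point and $T$ is a cone. Hence the dual variety $T^\vee$ is a hypersurface, and $\deg T^\vee\ge3$ by biduality.

Three general polar quadrics meet $T$ in a scheme of length $24$, which has $\deg T^\vee$ points outside $\Sing T$. The polar quadrics lie in $\mathcal I_Z$, we have $f|_L\in\mathcal I_Z^2$, and $Z$ is a local complete intersection. So the points of $Z$ contribute at least $2\delta$ to this length \cite[Thm.~14.9]{Mat}. Therefore $2\delta\le21$.
\end{proof}

\section{An inequality of Hodge index type}\label{sec hodge}

Let $Y$ be an integral projective fivefold, and let $\A\subset\Pic(Y)_\QQ$ be a finite-dimensional subspace containing an ample class. We call a cycle on $Y$ \emph{$\A$-trivial} if it has degree zero against every polynomial in $\A$. Consider the following condition:
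\begin{equation}\label{star}
\text{for every prime divisor $\Gamma\subset Y$ there is $a\in\A$ such that $[\Gamma]-a\cap[Y]$ is $\A$-trivial.}
\end{equation}

\begin{lemm}\label{index}
Assume \eqref{star}, and let $H\in\A$ be nef.
\begin{enumerate}
\item The form $\langle\alpha,\beta\rangle=\alpha\beta H$ on $\Sym^2\A$ has at most $\dim\A-1$ negative eigenvalues.
\item If $\gamma\in\Sym^2\A$ is $\A$-trivial, then $\gamma$ has degree zero on every surface in $Y$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $Y'\to Y$ be a resolution. We replace $\A$ by its image in $H^2(Y',\QQ)$ and fix an ample $\omega\in\A$. By the decomposition theorem, the intersection cohomology $IH^*(Y,\QQ)$ is a direct summand of the $H^*(Y,\QQ)$-module $H^*(Y',\QQ)$. It contains $1$, and hence all polynomials in $\A$. Moreover it satisfies the Hodge--Riemann relations with respect to $\omega$; see \cite{Sa} and \cite[\S2.2]{dCM}. We use two consequences.
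\begin{itemize}
\item The form $ab\,\omega^3$ on $\A$ is nondegenerate.
\item If $\gamma\in\Sym^2\A$ and $\gamma\omega^2=0$ in $H^8(Y',\QQ)$, then $\gamma^2\omega\ge0$, with equality only if $\gamma=0$ in $H^4(Y',\QQ)$.
\end{itemize}

Suppose that $\gamma\in\Sym^2\A$ satisfies $\gamma\omega^2b=0$ for all $b\in\A$. By \eqref{star} and the projection formula, the Hodge class $\gamma\omega^2$ is orthogonal to every divisor on $Y'$. By the hard Lefschetz theorem and the Lefschetz theorem on $(1,1)$-classes, $\gamma\omega^2=0$ in $H^8(Y',\QQ)$. So the second consequence applies to $\gamma$. This proves (2).

Given $\alpha\in\Sym^2\A$, there is a unique $a\in\A$ such that $\gamma=\alpha-a\omega$ satisfies $\gamma\omega^2b=0$ for all $b\in\A$. Then $\alpha^2\omega=a^2\omega^3+\gamma^2\omega\ge a^2\omega^3$. So the form $\alpha\beta\omega$ is positive semidefinite on the subspace defined by $a\in\QQ\omega$, which has codimension at most $\dim\A-1$. Letting $\omega$ tend to $H$, we obtain (1).
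\end{proof}

\emph{In the rest of this section we assume that $W$ is factorial or that $D=0$.} We now construct the fivefold to which Lemma \ref{index} will be applied.

Write $D=D_1+\dots+D_n$ with $D_k$ prime, repetitions being allowed. Put $P_0=\PP^6$, and let $P_k$ be the blow up of $P_{k-1}$ along $D_k\subset X\subset P_{k-1}$. If $t_k$ is a local equation of $D_k$ in $X$, the substitution $u\mapsto t_ku$ gives a chart of $P_k$. It shows that the strict transform of $X$ is again $X$, that $P_k$ is smooth along it, and that its normal bundle is $N(-D_1-\dots-D_k)$. The exceptional divisor $E_k$ is a $\PP^3$-bundle over $D_k$. We keep the name $E_k$ for its pull-backs and put $F=\sum E_k$. By induction on $k$ we get $\mathcal I_D\oo_{P_n}=\oo(-F)$.

Finally, let $P$ be the blow up of $P_n$ along $X$, with exceptional divisor $E$. Let $W_k\subset P_k$ and $Y\subset P$ be the strict transforms of $W$. Let $\A\subset\Pic(Y)_\QQ$ be spanned by $H,E_1,\dots,E_n,E$. It contains an ample class.

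\begin{lemm}\label{model}
The class of $W_n$ in $P_n$ is $3H-2F$, and the class of $Y$ in $P$ is $3H-2F-E$. The divisors $W_k\cap E_k$ and $Y\cap E$ are irreducible. If $W$ is factorial, then $(Y,\A)$ satisfies \eqref{star}.
\end{lemm}

\begin{proof}
By \eqref{local form}, with $\tau=t_1\cdots t_n$, the equation of $W_{k-1}$ near $X$ has the form
\[
t_k\cdots t_n\sum u_ig_i+\sum u_iu_jh_{ij}.
\]
It lies in the square of the ideal $(t_k,u)$. Its initial form at $p\in D_k$ is the quadratic form in $(t_k,u)$
\[
\lambda\,t_k\sum u_ig_i(p)+\sum u_iu_jh_{ij}(p),\qquad \lambda=(t_{k+1}\cdots t_n)(p).
\]
On the other hand $Q_p=d\tau(p)\sum u_ig_i(p)+\sum u_iu_jh_{ij}(p)$. If $d\tau(p)\ne0$, then $\lambda\neq0$ and the two forms have the same rank. If $d\tau(p)=0$, then $Q_p$ is the restriction of the initial form to $t_k=0$. So the initial form always has rank at least $\rk Q_p$.

By Proposition \ref{mild}(2), $W_{k-1}$ has multiplicity $2$ along $D_k$. Moreover the general fibre of $W_k\cap E_k\to D_k$ is an irreducible quadric surface, and at most one fibre is the whole $\PP^3$. Since $W_k\cap E_k$ has pure dimension $4$, it is irreducible.

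In the same way, $Y\cap E$ is given by $\sum u_ig_i=0$ in the $\PP^2$-bundle $E\to X$. It is irreducible because the $g_i$ vanish together in dimension at most $1$. The formulas for the classes follow.

Thus $Y\to W$ has exactly $n+1$ exceptional prime divisors, one for each blow up. Each of $E_1,\dots,E_n,E$ cuts out on $Y$ a positive multiple of the corresponding divisor plus a combination of the later ones. So these prime divisors are rational combinations of $E_1,\dots,E_n,E$. If $W$ is factorial, any other prime divisor of $Y$ is equivalent to a multiple of $H$ modulo exceptional divisors.
\end{proof}

\begin{prop}\label{inequality}
If $(Y,\A)$ satisfies \eqref{star}, then
\begin{equation}\label{main inequality}
(d-12)(d-21)\le\tfrac34\,(2\Delta-\delta).
\end{equation}
If moreover $D=0$ and $d=21$, then $X\cap\Sing W=\emptyset$.
\end{prop}

\begin{proof}
We first compute the intersection numbers on $Y$, using Segre classes \cite[Ch.~4]{Ful}. We have $s(D,\PP^6)=c(N)^{-1}(1+D)^{-1}\cap[D]$. So on $P_n$ we get $H^3F^3=0$, $H^2F^4=-\delta$ and $HF^5=-7\delta-\Delta$. Multiplying by $3H-2F$, we obtain on $Y$
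\begin{equation}\label{numbers F}
H^5=3,\qquad HF^4=11\delta+2\Delta.
\end{equation}
A general $\PP^3$ misses $D$. Over a general $\PP^4$, the $k$-th step is the blow up of $\delta_k=D_kH^2$ double points of a threefold. Hence
\begin{equation}\label{numbers Ek}
H^3E_k\equiv0,\qquad H^2E_k^3=2\delta_k,\qquad H^2E_iE_j\equiv0\quad\text{for } i\ne j.
\end{equation}
Next, on $P$ we have $\frac{E}{1+E}(3H-2F-E)=\frac{E}{1+E}(1+3H-2F)-E$. It follows that the class $(E-E^2+E^3-E^4+E^5)\cap[Y]$ pushes forward to the class
\begin{equation}\label{segre}
\frac{1+3H-2D}{c(N(-D))}=1-\kappa_1+(\kappa_1^2-\kappa_2)+\cdots
\end{equation}
on $X$, where by \eqref{chern N}
\[
\kappa_1=4H-D,\qquad \kappa_2=c_2(N(-D))-(3H-2D)\kappa_1,\qquad \kappa_2H=11d-84-3\delta+\Delta.
\]
In other words $E$, $E^2$, $E^3$, $E^4$ push forward to $0$, $-[X]$, $-\kappa_1$, $\kappa_2-\kappa_1^2$.

Put $\xi=-E^2+E(4H-F)$. Then $\xi$ pushes forward to $[X]$, and we have $\langle\xi,HE\rangle=0$ and $\langle\xi,\xi\rangle=\kappa_2H$. Consider the class
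\[
\gamma=\xi-\tfrac12F^2-\tfrac d3H^2\in\Sym^2\A.
\]
Since $E_k|_X=D_k$, the formulas above give $\langle\gamma,HE\rangle=0$, $\langle\gamma,HE_k\rangle=\delta_k-\frac12\cdot2\delta_k=0$, and
\[
\langle\gamma,\gamma\rangle=\kappa_2H-\Delta+\frac{11\delta+2\Delta}{4}-\frac{d^2}{3}
=-\frac{(d-12)(d-21)}{3}+\frac{2\Delta-\delta}{4}.
\]
So \eqref{main inequality} says that $\langle\gamma,\gamma\rangle\ge0$.

Suppose that $\langle\gamma,\gamma\rangle<0$. As $\langle HE,HE\rangle=-d$, the plane $U$ spanned by $\gamma$ and $HE$ is negative definite. The classes $HE_1,\dots,HE_n$ lie in $U^\perp$. By \eqref{numbers Ek} they span an isotropic space that pairs perfectly with the span of $E_1^2,\dots,E_n^2$, and hence also with the projection of this span to $U^\perp$. Thus $U^\perp$ contains a subspace of signature $(n,n)$, and the form has at least $n+2$ negative eigenvalues. Since $\dim\A\le n+2$, this contradicts Lemma \ref{index}(1).

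Now let $D=0$ and $d=21$. Then $\gamma=-E^2+4HE-7H^2$. By \eqref{chern N} and \eqref{segre}, the numbers $H^{5-j}E^j$ on $Y$ for $j=0,\dots,5$ are
\[
3,\quad 0,\quad -21,\quad -84,\quad -189,\quad -168.
\]
Hence $\gamma H^3=\gamma H^2E=\gamma HE^2=\gamma E^3=0$, so $\gamma$ is $\A$-trivial. If $\sigma$ vanishes at a point of $X$, then $Y$ contains the fibre $\PP^2$ of $E$ over this point. The class $\gamma$ has degree $-1$ on this plane, which contradicts Lemma \ref{index}(2).
\end{proof}

\section{The degrees of Calabi--Yau threefolds in cubics}\label{sec degrees}

In Picard number one, we verify condition \eqref{star} without knowing that the cubic is factorial.

\begin{prop}\label{picard one}
Assume that $X$ has Picard number one and $d\ge21$. Then $D=0$ and $(Y,\A)$ satisfies \eqref{star}.
\end{prop}

\begin{proof}
We have $c_3(X)=2(1-h^{2,1})\le2$. So \eqref{chern X} and Lemma \ref{crude} give $d=21$ or $28\le d\le33$. Among these numbers only $32$ is divisible by a cube greater than $1$, and in that case $H\equiv2H'$ would give $\chi(\oo_X(H'))=\frac46+\frac{10}{12}\notin\mathbb Z$. Therefore every nonzero effective divisor on $X$ is numerically a positive integer multiple of $H$. In particular, the effective divisors of class $H$ are prime.

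Since $f$ is irreducible, its partial derivatives span a space of dimension at least $3$. As $X$ lies on no quadric, they define a subsystem of $|2H-D|$ of dimension at least $2$. Suppose that $D\ne0$. Then $D\equiv H$. The members of the system are prime, so it is not composed with a pencil. Lemma \ref{crude} gives $d^2-17d+84<12d-84$, that is, $(d-8)(d-21)<0$. This is false, so $D=0$.

\begin{Claim}
If $\Gamma\subset W$ is a $\PP^4$ or a cubic scroll, then $\Gamma\cap X$ contains a surface.
\end{Claim}

Otherwise $\Gamma$ meets $X$ in codimension $2$, and the Koszul or Hilbert--Burch resolution of $\Gamma$ stays exact on $X$. After a twist this gives one of the exact sequences
\[
0\to\oo_X(1)\to\oo_X(2)^2\to\oo_X(3),\qquad 0\to\oo_X^2\to\oo_X(1)^3\to\oo_X(3).
\]
Write $f$ in terms of the generators of the ideal of $\Gamma$. The coefficients form a section of the middle term that maps to zero, so it comes from a section of the first term. Since $X$ is linearly normal and lies on no quadric, the same relation holds on $\PP^6$. Then $f=0$, and this contradiction proves the claim.

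Two distinct hyperplane sections of $X$ are prime, so they have no common component. By the claim, $W$ contains no $\PP^4$. If $W$ is factorial, we conclude by Lemma \ref{model}.

Otherwise let $\Gamma$ and $\Gamma'$ be the scrolls given by Lemma \ref{class group}. Since $D=0$, the cubic is smooth along $X$ away from a set of dimension at most $1$. So $\Gamma$ and $\Gamma'$ restrict to effective divisors $L$ and $L'$ on $X$, with $L+L'\sim2H$. Both are nonzero by the claim, and hence $L\equiv H$.

Let $\widetilde\Gamma\subset P$ be the strict transform of $\Gamma$, and let $E_L\subset E$ be the preimage of $L$. The two-dimensional part of the Segre class $s(\Gamma\cap X,\Gamma)$ is $[L]$. The blow-up formula \cite[Thm.~6.7]{Ful} therefore gives, in $P$,
\[
[\widetilde\Gamma]=3H^2-[E_L]\equiv3H^2-HE=H\cap[Y].
\]
So $[\widetilde\Gamma]-H\cap[Y]$ is $\A$-trivial. By Lemmas \ref{class group} and \ref{model}, every prime divisor of $Y$ is rationally equivalent to a rational combination of $H$, $E$ and $\widetilde\Gamma$. This proves \eqref{star}.
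\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bound $d\ge12$ is \cite[Cor.~5.1]{KK}. Assume that $d\ge21$. By Lemma \ref{model} or Proposition \ref{picard one}, condition \eqref{star} holds, so Proposition \ref{inequality} applies. The left-hand side of \eqref{main inequality} is nonnegative.

If $X$ has Picard number one, then $D=0$ by Proposition \ref{picard one}. If $W$ is factorial, then $\delta\le10$ by Proposition \ref{mild}, and $\Delta\le\delta^2/d$ by the Hodge index theorem on a hyperplane section of $X$. For $D\neq0$ this would give
\[
2\Delta-\delta\le\delta\Bigl(\frac{20}{21}-1\Bigr)<0,
\]
contrary to \eqref{main inequality}. So $D=0$ in both cases. Now \eqref{main inequality} forces $d=21$, and the last assertion of Proposition \ref{inequality} gives $X\cap\Sing W=\emptyset$.
\end{proof}

\begin{rem}
In the case $d=21$ of Theorem \ref{main}, the threefold $X$ is subcanonical of codimension $2$ in the smooth locus of $W$. By the Serre construction it is the zero locus of a section of a rank $2$ vector bundle on $W$. This bundle is indecomposable, since $X$ is not a complete intersection. So the bound drops to $d\le20$ for every cubic in Theorem \ref{main} that carries no indecomposable bundle of rank $2$.
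\end{rem}

\end{document}
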